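\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Pole placement over a fixed finite field near the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over every finite field, almost every controllable linear system with $n$ states, $m$ inputs and $p$ outputs can be given an arbitrary characteristic polynomial by static output feedback, provided $p\ge n/m+c\sqrt n\log(2m)$. The constant $c$ is absolute. Since $p\ge n/m$ is necessary, this determines the threshold asymptotically for $m=o(\sqrt n/\log n)$. Unlike over the complex numbers, $mp=n$ almost never suffices when $m,p\ge2$.

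The proof reveals the outputs one at a time and bounds the chance of missing a given polynomial well enough to sum over all polynomials. The last two inputs are treated by the circle method over $\F_q[s]$.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The pole placement problem asks when the characteristic polynomial of a linear system can be prescribed by feeding its outputs back to its inputs. If the whole state is observed, Wonham showed that this is possible exactly for controllable systems \cite{Wonham}. For a generic real system with $n$ states, $m$ inputs and $p$ outputs, Kimura \cite{Kimura} and Davison--Wang \cite{DW} obtained the condition $m+p>n$ by linear algebra. The true condition is multiplicative. Brockett and Byrnes proved that $mp\ge n$ suffices over $\mathbb C$ \cite{BB}, and X.~Wang proved that $mp>n$ suffices over $\mathbb R$ \cite{Wang}. Over $\mathbb R$, equality does not suffice when $m$ and $p$ are even \cite{EG}. See \cite{RW} for a survey.

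Linear systems over finite fields arise as convolutional codes \cite{RY}. Gorla and Rosenthal took up pole placement in positive characteristic and extended the Brockett--Byrnes theorem to all algebraically closed fields \cite{GR}. For a system over $\F_q$, their theorem gives a feedback matrix over an extension of $\F_q$. Wang's proof obtains a feedback over the ground field from the implicit function theorem, which is not available over $\F_q$. The probability that a system over $\F_q$ is controllable is known \cite{HJL}, but we know of no earlier pole placement theorem with a multiplicative condition over a fixed finite field.

A \emph{system} is a triple $(A,B,C)\in\F_q^{n\times n}\times\F_q^{n\times m}\times\F_q^{p\times n}$. We call it \emph{assignable} if every monic $f\in\F_q[s]$ of degree $n$ has the form
\[
 f=\det(sI-A-BKC)\quad\text{with }K\in\F_q^{m\times p}.
\]
It is \emph{controllable} if no proper $A$-invariant subspace contains $\im B$. This is necessary for assignability, and it holds with probability at least $1-8q^{-m}$.

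Our main theorem says that controllability is almost always sufficient once $p$ is slightly larger than $n/m$.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $q$ be any prime power, and let $n,m,p$ be positive integers with
\begin{equation}\label{eq:main}
 p\ge\frac nm+c\sqrt n\,\log(2m).
\end{equation}
Then the probability that a uniformly random system over $\F_q$ is controllable but not assignable is at most $q^{-\sqrt n/2}$.
\end{thm}

The term $n/m$ cannot be lowered, and the complex theorem fails over finite fields at its endpoint.

\begin{prop}\label{prop:sharp}
If $mp<n$, no system over $\F_q$ is assignable. If $mp=n$ and $m,p\ge2$, a uniformly random system is assignable with probability at most $2q^{2-\sqrt n}$.
\end{prop}

We prove this in Section \ref{sec:proofs}. Transposing a system exchanges $m$ and $p$, so suppose that $m\le p$. For $0<\ep\le1$, condition \eqref{eq:main} holds whenever
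\[
 mp\ge(1+\ep)n\quad\text{and}\quad p/m\ge(2c/\ep)^2\log^2(2m).
\]
Thus the threshold is $mp=(1+o(1))n$ whenever $p/(m\log^2(2m))\to\infty$, even over $\F_2$. We do not determine the sharp threshold when $m$ and $p$ are closer than this. In that range the theorem shows that $mp\ge c'n\log^2(2m)$ suffices for an absolute constant $c'$.

The main difficulty is to reach every $f$ at once. A given $f$ has about $q^{mp-n}$ preimages on average, so a second moment argument cannot make the probability of missing it much smaller than $q^{n-mp}$. There are $q^n$ polynomials, and such an argument could at best reach $mp>2n$.

We proceed as follows. If $U$ is the row space of $C$, then the matrices $KC$ are the elements of $U^m$. We need $U^m$ to meet the set of $F\in\F_q^{m\times n}$ with $\det(sI-A-BF)=f$, which has density about $q^{-n}$. Averaging this set over a new row of $C$ spreads it by a factor $q^m$, except with probability $q^{-4\sqrt n}$. Hence $n/m$ rows spread it almost completely, and $\sqrt n$ spare rows reduce the probability of failure to $q^{-3n}$. We then fix the feedback on half of the inputs and repeat. Each round costs $O(\sqrt n)$ rows, which accounts for the second term in \eqref{eq:main}. When two inputs remain, the equation is $x_1x_4-x_2x_3=f$ in polynomials, and Kloosterman sums supply the uniformity needed to finish.

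Adding random generators one at a time while following a potential is a standard method for random linear codes; see Cohen \cite{Cohen}, Guruswami--H\aa stad--Sudan--Zuckerman \cite{GHSZ} and Li--Wootters \cite{LW}. The inequality we use for a moment of order less than two is of the kind used by Hayashi for universal hashing \cite{Hayashi}. The Fourier estimate follows Kloosterman's form of the circle method, developed over $\F_q[s]$ in \cite{BV,SZ}.

Section \ref{sec:state} collects counting results for state feedback, and Section \ref{sec:fourier} proves the Fourier estimate for two inputs. Section \ref{sec:rows} contains the three lemmas on random rows. Section \ref{sec:proofs} combines them to prove Theorem \ref{thm:main}.

\section{Counting state feedbacks}\label{sec:state}

Put $\sigma=\lceil\sqrt n\rceil$. Apart from Lemmas \ref{lem:single} and \ref{lem:heymann}, which hold for all $n$, we assume in Sections \ref{sec:state}--\ref{sec:rows} that $n$ exceeds a suitable absolute constant. All implied constants and the positive integers $c_1,c_2,\ldots$ are absolute. In particular, they do not depend on $q$.

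The letter $f$ always denotes a monic polynomial of degree $n$. For a polynomial $g$, let $|g|=q^{\deg g}$ and let $\omega(g)$ be its number of distinct prime factors. Sums over divisors run over monic divisors.

Let $V=\F_q^n$ be the space of row vectors, and identify $V^r$ with the $r\times n$ matrices. A \emph{pair with $r$ inputs} is an element $(A,B)\in\F_q^{n\times n}\times\F_q^{n\times r}$. Given a pair, define a function on $V^r$ by
\[
 Y_{A,B,f}(F)=q^n\,\mathbf 1\bigl[\det(sI-A-BF)=f\bigr].
\]
We write $\E$ for a uniform average. For $h\colon V^r\to[0,\infty)$ and a non-zero column vector $k\in\F_q^r$, put
\[
 \Phi(h)=\E_F\,h(F)^{3/2}\quad\text{and}\quad M_kh(F)=\E_{v\in V}\,h(F+kv).
\]

The pairs \emph{feedback equivalent} to $(A,B)$ are those of the form
\[
 (A',B')=\bigl(T(A+BF_0)T^{-1},\,TBG\bigr)
\]
with $T$ and $G$ invertible. They satisfy
\begin{equation}\label{eq:equiv}
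 Y_{A',B',f}(F)=Y_{A,B,f}(F_0+GFT).
\end{equation}
We use Brunovsk\'y's classification, which holds over every field \cite{Brunovsky,FH}. The classes of controllable pairs correspond to the sequences $\delta_1\ge\cdots\ge\delta_r\ge0$ with sum $n$. Each class has a representative in which $A$ is a direct sum of nilpotent Jordan blocks of sizes $\delta_i$, and the $i$th column of $B$ is the standard cyclic vector of the $i$th block (zero if $\delta_i=0$).

Call a pair \emph{typical} if it is controllable and its class has density at least $q^{-5\sigma}$ among all pairs with $r$ inputs. There are at most $e^{\pi\sqrt{2n/3}}\le q^{4\sigma}$ partitions of $n$. Therefore
\begin{equation}\label{eq:typical}
 \Pr\bigl[(A,B)\text{ is controllable but not typical}\bigr]\le q^{-\sigma}.
\end{equation}
This section leads to the following bound.

\begin{prop}\label{prop:spread}
Let $c_1=68$. If $(A,B)$ is a typical pair with $r\le\sigma$ inputs, then, for every $f$, the function $h=Y_{A,B,f}$ satisfies
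\begin{equation}\label{eq:spread}
 \sum_{0\ne k\in\F_q^r}\Phi(M_kh)\le q^{c_1\sigma}.
\end{equation}
\end{prop}

We say that a non-negative function on $V^r$ is \emph{spread} if it satisfies \eqref{eq:spread}. This property is preserved by translating a function or decreasing it pointwise. Since $\Phi$ is convex, it is also preserved by taking averages of functions.

\subsection{One input at a time}

For a column vector $b$, let $g(A,b)$ be the characteristic polynomial of $A$ on $\F_q^n/S$, where $S$ is the smallest $A$-invariant subspace containing $b$.

\begin{lem}\label{lem:single}
Let $g=g(A,b)$. The number of $v\in V$ with $\det(sI-A-bv)=f$ is $|g|$ if $g\mid f$, and is zero otherwise.
\end{lem}

\begin{proof}
The matrix $A+bv$ preserves $S$ and agrees with $A$ on the quotient. In a suitable basis of $S$, the restriction of $A$ is a companion matrix and $b$ is the last basis vector. Adding $bv$ then changes the coefficients of the characteristic polynomial on $S$ freely, so $v|_S$ is in bijection with the monic polynomials of degree $\dim S$. Each $v|_S$ has $|g|$ extensions to $\F_q^n$.
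\end{proof}

In particular,
\begin{equation}\label{eq:marginal}
 M_kY_{A,B,f}(F)=|g|\,\mathbf 1[g\mid f],\quad\text{where }g=g(A+BF,Bk).
\end{equation}
The next statement is a counting form of Heymann's lemma \cite{Heymann}.

\begin{lem}\label{lem:heymann}
Let $(A,B)$ be controllable and let $0\ne b\in\im B$. Then $g(A+BF,b)=1$ for more than a quarter of all $F$. Consequently $\E\,Y_{A,B,f}>1/4$ for every $f$.
\end{lem}

\begin{proof}
Choose $F$ uniformly. Put $x_1=b$ and $x_{i+1}=(A+BF)x_i$, and let $S_i$ be the span of $x_1,\ldots,x_i$. Suppose that $\dim S_i=i<n$, and let $d=\dim(S_i+\im B)/S_i$. Given $Fx_1,\ldots,Fx_{i-1}$, the vector $Fx_i$ is uniform, so $x_{i+1}$ is uniform on $Ax_i+\im B$.

If $Ax_i\notin S_i+\im B$, then $x_{i+1}\notin S_i$ and $d$ is unchanged. Otherwise $d\ge1$, since $d=0$ would make $S_i$ a proper invariant subspace containing $\im B$. In this second case $x_{i+1}\notin S_i$ with probability $1-q^{-d}$, and $d$ then drops by one. It follows that $x_1,\ldots,x_n$ are independent with probability at least $\prod_{d\ge1}(1-q^{-d})>1/4$. The last assertion follows from \eqref{eq:marginal}.
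\end{proof}

\subsection{The distribution of the uncontrollable part}

We first record a divisor bound. At most $2X$ monic polynomials have norm at most $X$, so the $i$th smallest prime factor of $f$ has norm at least $i/2$. Hence $\sum_{\pi\mid f}|\pi|^{-1/2}\le2\sqrt{2n}$, where $\pi$ runs over primes, and
\begin{equation}\label{eq:divisors}
 \sum_{g\mid f}4^{\omega(g)}|g|^{-1/2}\le\exp\Bigl(14\sum_{\pi\mid f}|\pi|^{-1/2}\Bigr)\le q^{60\sigma}.
\end{equation}

There are at most $4q^{d(n-d)}$ subspaces of codimension $d$ in $\F_q^n$, and each is invariant under a random $A$ with probability $q^{-d(n-d)}$. A random pair with $r$ inputs is therefore uncontrollable with probability at most
\begin{equation}\label{eq:uncontrollable}
 \sum_{d\ge1}4q^{-rd}\le8q^{-r}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Let $g=\prod\pi_i^{e_i}$ have degree $d$, and put $\varphi_e(u)=\prod_{j=1}^e(1-u^{-j})$. Reiner \cite{Reiner} and Gerstenhaber \cite{Gerstenhaber} proved that exactly
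\[
 q^{d^2-d}\,\frac{\varphi_d(q)}{\prod_i\varphi_{e_i}(|\pi_i|)}
\]
matrices of size $d$ have characteristic polynomial $g$. Their proportion is at most $4^{\omega(g)}|g|^{-1}$. A subspace of codimension $d$ contains a random vector $b$ with probability $|g|^{-1}$. Summing over subspaces as above, we find that for uniformly random $A$ and $b$,
\[
 \Pr[g(A,b)=g]\le4\cdot4^{\omega(g)}|g|^{-2}.
\]
If $A$, $B$ and $F$ are uniform and $k\ne0$, then $(A+BF,Bk)$ is uniform. By \eqref{eq:marginal} and \eqref{eq:divisors}, the average over all pairs of the left side of \eqref{eq:spread} is at most $4q^rq^{60\sigma}\le q^{63\sigma}$.

By \eqref{eq:equiv}, that left side is constant on each feedback class. On a class of density at least $q^{-5\sigma}$, it is therefore at most $q^{68\sigma}$.
\end{proof}

\section{Two inputs via Kloosterman sums}\label{sec:fourier}

Fix a non-trivial additive character $\psi$ of $\F_q$. For a function $h$ on $V^2$ and $\tau_1,\tau_2\in V^\vee$, write
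\[
 \widehat h(\tau_1,\tau_2)=\E_{v_1,v_2}\,h(v_1,v_2)\,\psi\bigl(\tau_1(v_1)+\tau_2(v_2)\bigr).
\]
We show here that the large Fourier coefficients of $Y_{A,B,f}$ are confined to a small set that does not depend on $f$.

\begin{prop}\label{prop:fourier}
There is a constant $c_2$ with the following property. Let $(A,B)$ be a typical pair with two inputs, and let $D\ge1$ be an integer. There is a set $\cL(A,B)\subset V^\vee$ with at most $q^{5D+3}$ elements such that, for every $f$,
\[
 |\widehat Y_{A,B,f}(\tau_1,\tau_2)|\le q^{c_2\sigma-D/10}
\]
unless both $\tau_1$ and $\tau_2$ lie in $\cL(A,B)$.
\end{prop}

Let $P_j$ be the space of polynomials of degree less than $j$. Extend $|\cdot|$ to $\F_q((1/s))$, and give $\T=\{\alpha\colon|\alpha|<1\}$ the Haar measure of total mass one. Let $e(\alpha)$ be $\psi$ applied to the coefficient of $s^{-1}$ in $\alpha$.

\subsection{A Kloosterman bound in every characteristic}

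For monic $w$, put
\[
 \mathrm{Kl}(u,t;w)=\sum_{a\in(\F_q[s]/w)^\times}e\Bigl(\frac{au+\bar at}{w}\Bigr).
\]
Any power saving is enough for us. We include a proof that covers characteristic two.

\begin{lem}\label{lem:kloosterman}
We have $|\mathrm{Kl}(u,t;w)|\le2^{\omega(w)}|w|^{4/5}|\gcd(u,w)|^{1/5}$.
\end{lem}

\begin{proof}
The Chinese remainder theorem reduces us to a prime power modulus. After cancelling the common factor of $u$, $t$ and $w$, it suffices to show that $|\mathrm{Kl}(u,t;\pi^l)|\le2|\pi|^{4l/5}$ when $l\ge1$ and $\pi$ does not divide both $u$ and $t$. For $l=1$, this follows from Weil's bound $2|\pi|^{1/2}$ \cite[Theorem 5.45]{LN}.

For $l\ge2$, let $j=\lfloor l/2\rfloor$. Replace $a$ by $a(1+\pi^{l-j}x)$ and average over $x$. Only those $a$ with $ua^2\equiv t\pmod{\pi^j}$ remain. If there are any, then $u$ and $t$ are both units, and two solutions satisfy $\pi^j\mid(a-a')(a+a')$. Thus $a\equiv\pm a'$ modulo $\pi^{\lceil j/2\rceil}$, and at most $2|\pi|^{l-\lceil j/2\rceil}$ terms remain. Finally, $\lceil j/2\rceil\ge l/5$.
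\end{proof}

\subsection{The determinant equation}

Let $\delta_1\ge\delta_2$ be the Brunovsk\'y indices of $(A,B)$, and put $\delta=\delta_2$ and $\kappa=n-2\delta$. For every pair in this class, the $2\delta+2$ columns of $B,AB,\ldots,A^\delta B$ are dependent. For a random pair, each of these columns is uniform as long as the preceding ones are independent. The class therefore has density at most $q^{2\delta+2-n}$, and since the pair is typical,
\begin{equation}\label{eq:kappa}
 \kappa\le5\sigma+2.
\end{equation}

For the Brunovsk\'y representative there is a linear isomorphism $V\cong P_{\delta_1}\times P_{\delta_2}$ under which
\[
 \det(sI-A-BF)=\det x=x_1x_4-x_2x_3,
\]
where the rows of $F$ are $(x_1-s^{\delta_1},x_2)$ and $(x_3,x_4-s^{\delta_2})$. By orthogonality,
\begin{equation}\label{eq:integral}
 \widehat Y_{A,B,f}(\tau_1,\tau_2)=q^n\int_\T S(\alpha)e(-\alpha f)\,d\alpha,
 \qquad S(\alpha)=\E_x\,e(\alpha\det x)\eta(x),
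\end{equation}
where $\eta$ is the character of $F$ determined by $(\tau_1,\tau_2)$.

The set $\T$ is the disjoint union of the arcs
\[
 \alpha=\frac aw+\theta,\qquad|\theta|<q^{-\delta}|w|^{-1},
\]
where $w$ is monic, $\deg a<\deg w\le\delta$, and $\gcd(a,w)=1$; see \cite[Section 4]{BV}. We call $\alpha$ \emph{major} if $\deg w\le D$ and $|\theta|\le q^{D-n}$, and \emph{minor} otherwise.

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
Suppose first that $\alpha$ is major. Let $V_w\subset V$ consist of the $(u_1,u_2)$ with $w\mid u_i$ and $\deg u_i\le\delta_i-D-2$. It has codimension at most $4D+2$. Adding an element of $V_w$ to either row changes $\det x$ by a multiple of $w$ of degree at most $n-D-2$, and so leaves $e(\alpha\det x)$ unchanged. Hence $S(\alpha)=0$ unless $\tau_1$ and $\tau_2$ both vanish on $V_w$.

Let $\cL$ be the union of the annihilators of the $V_w$ with $\deg w\le D$. It has at most $q^{5D+3}$ elements. The condition that $\tau_1$ and $\tau_2$ both vanish on a given subspace is preserved by invertible linear combinations of $\tau_1$ and $\tau_2$. So \eqref{eq:equiv} carries this construction from the representative to $(A,B)$. It remains to bound the minor part of \eqref{eq:integral} for an arbitrary $\eta$.

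The range of $x$ is a union of cosets of $P_\delta^4$, and it is enough to prove the bound with the average restricted to one coset. Fix $w$ and $\theta$, and let $\gamma=\deg w\le\delta$. The coset contains a point $x^*$ divisible by $w$. Write
\[
 x=x^*+wy+z,\qquad y\in P_{\delta-\gamma}^4,\quad z\in P_\gamma^4.
\]
Then $\det x\equiv\det z\pmod w$. The terms of $\det x$ that are quadratic in $z$ or bilinear in $y$ and $z$ have degree at most $\delta+\gamma-2$, so they do not affect $e(\theta\det x)$. The average over the coset therefore factors as
\[
 J(w,\theta)\cdot\E_z\,e\Bigl(\frac{a\det z+t_1z_1+\cdots+t_4z_4}{w}\Bigr),
\]
where neither $J(w,\theta)$ nor the $t_i$ depend on $a$. Up to a factor of modulus one, $J(w,\theta)$ is the average of $e(\theta w^2\det y)$ against a character of $y$. The average over $z$ equals
\[
 |w|^{-2}e\bigl(\bar a(t_2t_3-t_1t_4)/w\bigr).
\]
Multiplying by $e(-af/w)$ and summing over $a$ gives a Kloosterman sum. By Lemma \ref{lem:kloosterman}, the result has modulus at most
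\begin{equation}\label{eq:fixedw}
 2^{\omega(w)}|w|^{-6/5}|\gcd(f,w)|^{1/5}\,|J(w,\theta)|.
\end{equation}

We now sort $\theta$ by the rank of the quadratic form in $y$. Suppose that $|\theta|=q^{j-2\delta}$ with $j\ge1$. The size of the arc gives $j<\delta-\gamma$. Consider the bilinear form on $P_{\delta-\gamma}$ that sends $(u,u')$ to the coefficient of $s^{-1}$ in $\theta w^2uu'$. Its value on $(s^i,s^{i'})$ is zero for $i+i'<2(\delta-\gamma)-1-j$, and is non-zero when equality holds. Its rank is therefore $j$. Applying this to $y_1y_4$ and to $y_2y_3$ gives $|J(w,\theta)|\le q^{-2j}$.

The set $|\theta|\le q^{j-2\delta}$ has measure $q^{j+1-2\delta}$, and $|J|\le1$ always. Summing over $j$, we obtain
\[
 q^n\int|J(w,\theta)|\,d\theta\le2q^{\kappa+1}
 \quad\text{and}\quad
 q^n\int_{|\theta|>q^{D-n}}|J(w,\theta)|\,d\theta\le2q^{2\kappa+1-D}.
\]
Use the first bound when $\deg w>D$ and the second when $\deg w\le D$. By \eqref{eq:fixedw}, the minor part is at most
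\[
 2q^{2\kappa+1-D/10}\sum_w2^{\omega(w)}|w|^{-11/10}|\gcd(f,w)|^{1/5}.
\]
The last sum is at most
\[
 (1-q^{-1/10})^{-2}\sum_{g\mid f}2^{\omega(g)}|g|^{-9/10}.
\]
The proposition now follows from \eqref{eq:divisors} and \eqref{eq:kappa}.
\end{proof}

\section{Averaging over random rows}\label{sec:rows}

For a subspace $W\subset V$ and a function $h$ on $V^r$, put
\[
 h_W(F)=\E_{u\in W^r}\,h(F+u).
\]
By convexity, $\Phi(h_W)\le\Phi(h)$. Set $c_3=c_1+5$.

The following observation will be used twice. Suppose that a random process has $t\le2^\sigma$ steps, and that each step, given the past, is bad with probability at most $q^{-4\sigma}$. Then
\begin{equation}\label{eq:badsteps}
 \Pr[\text{at least }\sigma\text{ steps are bad}]\le t^\sigma q^{-4\sigma^2}\le q^{-3n}.
\end{equation}

\subsection{Flattening a spread function}

\begin{lem}\label{lem:flatten}
Let $r\ge2$, and let $h$ be a spread function on $V^r$ with $\Phi(h)\le q^x$. Let $W$ be the span of $t$ independent uniform vectors of $V$, where $2x/r+\sigma\le t\le2^\sigma$. Then
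\[
 \Phi(h_W)\le q^{c_3\sigma}
\]
with probability at least $1-q^{-3n}$.
\end{lem}

\begin{proof}
Let $h^{(i)}$ be the average of $h$ with respect to the span of the first $i$ vectors $v_1,\ldots,v_i$. Each $h^{(i)}$ is spread, and
\[
 h^{(i)}(F)=q^{-r}\sum_{k\in\F_q^r}h^{(i-1)}(F+kv_i).
\]
Since $h^{(i)}$ is invariant under these translations,
\[
 \Phi(h^{(i)})=\E_F\,h^{(i-1)}(F)\,h^{(i)}(F)^{1/2}.
\]
Subadditivity of the square root gives $\Phi(h^{(i)})\le q^{-r/2}\Phi(h^{(i-1)})+\xi_i$, where
\[
 \xi_i=\sum_{k\ne0}\E_F\,h^{(i-1)}(F)\,h^{(i-1)}(F+kv_i)^{1/2}.
\]
By concavity of the square root,
\[
 \E_{v_i}\,\xi_i\le\sum_{k\ne0}\E_F\,h^{(i-1)}(F)\bigl(M_kh^{(i-1)}(F)\bigr)^{1/2}
 =\sum_{k\ne0}\Phi(M_kh^{(i-1)})\le q^{c_1\sigma}.
\]

Put $Q=q^{(c_1+4)\sigma}$, and call step $i$ bad if $\xi_i>Q$. By Markov's inequality, \eqref{eq:badsteps} applies. A bad step does not increase $\Phi$. Since $q^{-r/2}\le1/2$, induction shows that once $j$ steps have been good, we have $\Phi\le q^{x-rj/2}+2Q$. If fewer than $\sigma$ steps are bad, the final value is at most $1+2Q\le q^{c_3\sigma}$.
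\end{proof}

\subsection{Fixing some of the inputs}

\begin{lem}\label{lem:select}
Let $r>r'$, and let $h\ge0$ be a function on $V^{r-r'}\times V^{r'}$ with $\Phi(h)\le q^{c_3\sigma}$. Choose $\lceil\sigma/r\rceil$ independent uniform elements of $V^{r-r'}$. With probability at least $1-q^{-3n}$, one of them, say $y$, satisfies
\[
 \Phi(h(y,\cdot))\le q^{(c_3+3r)\sigma}.
\]
\end{lem}

\begin{proof}
The mean of $\Phi(h(y,\cdot))$ over $y$ is $\Phi(h)$. Each element therefore fails with probability at most $q^{-3r\sigma}$, and all of them fail with probability at most $q^{-3\sigma^2}$.
\end{proof}

\subsection{Hitting the support}

A bound on $\Phi$ alone cannot complete the argument. The support of a bounded function may lie in an affine hyperplane, which the span of $t$ random vectors misses with probability $q^{-t}$. A bound on the Fourier coefficients rules this out.

\begin{lem}\label{lem:hit}
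There is a constant $c_4$ with the following property. Let $h\ge0$ be a function on $V^2$ such that
\[
 \E\,h\ge\frac1{64},\qquad\Phi(h)\le q^{c_3\sigma},\qquad
 |\widehat h(\tau)|\le q^{-4\sigma}\text{ for all }\tau\ne0.
\]
Then the span of $c_4\sigma$ independent uniform elements of $V^2$ meets the support of $h$ with probability at least $1-2q^{-3n}$.
\end{lem}

\begin{proof}
Put $\Lambda=(2c_3+8)\sigma$ and $h'=h\,\mathbf 1[h\le q^\Lambda]$. Then $\E(h-h')\le q^{-\Lambda/2}\Phi(h)\le q^{-4\sigma}$. Hence $\E\,h'\ge1/100$, and the Fourier coefficients of $h'$ at non-zero frequencies have modulus at most $\beta=2q^{-4\sigma}$.

Let $w_1,w_2,\ldots$ be the random elements. Let $\Psi_i$ be the sum of $|\widehat{h'}(\tau)|^2$ over the non-zero $\tau\in(V^2)^\vee$ that vanish on $w_1,\ldots,w_i$. The sequence $\Psi_i$ is non-increasing, and $\Psi_0\le q^{2\Lambda}$ by Parseval's identity.

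Group the frequencies into lines through the origin. The events that two distinct lines annihilate $w_i$ are independent, and each has probability $1/q$. A line contributes at most $(q-1)\beta^2$ to the sum. Given the past, $\Psi_i$ therefore has mean $\Psi_{i-1}/q$ and variance at most $\beta^2\Psi_{i-1}$.

Call step $i$ bad if $\Psi_{i-1}>q^{-3\sigma}$ and $\Psi_i>q^{-1/2}\Psi_{i-1}$. Since $q^{-1/2}-q^{-1}\ge q^{-1/2}/4$, Chebyshev's inequality bounds its probability by
\[
 16q\beta^2q^{3\sigma}\le q^{-4\sigma}.
\]
Take $t=4\Lambda+7\sigma$. By \eqref{eq:badsteps}, we have $\Psi_t\le q^{-3\sigma}$ with probability at least $1-q^{-3n}$.

Now $\Psi_t$ is the variance of the average of $h'$ over cosets of $L=\langle w_1,\ldots,w_t\rangle$. So the proportion of cosets of $L$ that miss the support of $h'$ is at most $10^4q^{-3\sigma}\le q^{-2\sigma}$. The next $2\sigma$ elements all lie in such cosets with probability at most $q^{-4\sigma^2}$. We may thus take $c_4\sigma=t+2\sigma$.
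\end{proof}

\section{Assembling the proofs}\label{sec:proofs}

We first prove Theorem \ref{thm:main}, and then Proposition \ref{prop:sharp}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m=1$ or $n$ is bounded, then \eqref{eq:main} with $c$ large gives $p\ge n+\sqrt n$. In that case $\rank C=n$ except with probability $q^{n-p}\le q^{-\sqrt n}$, and Lemma \ref{lem:heymann} gives the result. So assume that $n$ is large and $m\ge2$.

We will prove the bound $q^{-3\sigma/4}$ when $m\le\sigma$. This is enough. If $m>\sigma$, we keep only $\sigma$ inputs, which by \eqref{eq:uncontrollable} still give a controllable pair except with probability $8q^{-\sigma}$. The term $n/\sigma$ is absorbed by increasing $c$.

\smallskip\noindent\emph{Dividing the outputs.}
Define $m=r_0>r_1>\cdots>r_\ell=2$ by $r_i=\lceil r_{i-1}/2\rceil$, so that $\ell\le\log_2m$. Let $B_r$ consist of the last $r$ columns of $B$. Use Proposition \ref{prop:fourier} with $D=10(c_2+4)\sigma$. From the rows of $C$, form the following disjoint groups.
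\begin{itemize}
\item A group of $5D+3+\sigma$ rows, with span $W_*$.
\item A group of $t_0=\lceil(n+2c_1\sigma)/m\rceil+2\sigma$ rows, forming a matrix $C_0$ with row space $W_0$.
\item For $1\le i\le\ell$, a list of $\lceil\sigma/r_{i-1}\rceil$ blocks $y_{i,j}\in V^{r_{i-1}-r_i}$, and a further $(c_3+13)\sigma$ rows with span $W_i$.
\item A final group of $2c_4\sigma$ rows.
\end{itemize}
The total is $n/m+O((\ell+1)\sigma)$, so \eqref{eq:main} provides enough rows when $c$ is large. Write $U$ for the row space of $C$.

\smallskip\noindent\emph{Conditions that do not involve $f$.}
For $y\in V^{m-2}$, put $A_y=A+B\binom y0$. Let $\cG$ be the set of $y$ such that all the pairs $(A_y,B_{r_i})$ are typical and no non-zero element of $\cL(A_y,B_2)$ vanishes on $W_*$. This set depends only on $A$, $B$ and $W_*$.

For each fixed $y$, every pair $(A_y,B_r)$ is uniformly distributed, and all the pairs $(A_y,B_{r_i})$ are controllable if $(A_y,B_2)$ is. By \eqref{eq:typical} and the bound on the size of $\cL$, the probability that $(A_y,B_2)$ is controllable but $y\notin\cG$ is at most $(\ell+2)q^{-\sigma}$. By Markov's inequality, such $y$ have density at most $1/8$, except with probability $8(\ell+2)q^{-\sigma}$.

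The last column of $B$ is non-zero except with probability $q^{-n}$. If it is non-zero and $(A,B)$ is controllable, Lemma \ref{lem:heymann} shows that $(A+BF,B_2)$ is controllable for more than a quarter of all $F$. This property depends only on the first $m-2$ rows of $F$. We may therefore fix $A$, $B$ and $W_*$, and assume that $\cG$ has density $\rho\ge1/8$.

For each choice $\mathbf j=(j_1,\ldots,j_\ell)$ of one block from each list, define the affine subspace
\[
 E_{\mathbf j}=\prod_{i=1}^\ell\Bigl(y_{i,j_i}+(W_0+\cdots+W_{i-1})^{r_{i-1}-r_i}\Bigr)\subset U^{m-2}.
\]
Let $\rho_{\mathbf j}$ be the density of $\cG$ in $E_{\mathbf j}$. We claim that
\begin{equation}\label{eq:mass}
 \rho_{\mathbf j}\ge1/16\quad\text{for every }\mathbf j,
\end{equation}
except with probability $256\sigma^\ell q^{-\sigma}$.

To see this, let $y\in V^{m-2}$ be uniform and independent of $C_0$. The points $y+KC_0$ and $y+K'C_0$ are independent and uniform whenever $K-K'$ has rank $m-2$. Among all pairs of $(m-2)\times t_0$ matrices, this fails for a proportion at most $q^{m-t_0}\le q^{-\sigma}$. So the density of $\cG$ in $y+W_0^{m-2}$ has mean $\rho$ and variance at most $q^{-\sigma}$. Given $W_1,\ldots,W_\ell$, the number $\rho_{\mathbf j}$ is an average of such densities, and hence $\E(\rho_{\mathbf j}-\rho)^2\le q^{-\sigma}$. Chebyshev's inequality and a sum over the at most $\sigma^\ell$ choices of $\mathbf j$ prove the claim.

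\smallskip\noindent\emph{Reducing to two inputs.}
Now fix $f$, and define $h_0$ on $V^{m-2}\times V^2$ by
\[
 h_0(y,z)=\mathbf 1_\cG(y)\,Y_{A_y,B_2,f}(z).
\]
Fix any value $y'$ of the first $m-r_i$ rows, and put $A'=A+B\binom{y'}0$. The resulting restriction of $h_0$ to $V^{r_i}$ is at most $Y_{A',B_{r_i},f}$. It vanishes unless $(A',B_{r_i})$ is typical, because changing the remaining rows does not change the feedback class. By Proposition \ref{prop:spread}, every such restriction is spread. In particular $h_0$ is spread, so $\E\,h_0\le q^{c_1\sigma}$ and
\[
 \Phi(h_0)=q^{n/2}\,\E\,h_0\le q^{n/2+c_1\sigma}.
\]

Lemma \ref{lem:flatten} gives $\Phi((h_0)_{W_0})\le q^{c_3\sigma}$. Suppose that we have constructed $h_{i-1}$ on $V^{r_{i-1}}$ with $\Phi((h_{i-1})_{W_{i-1}})\le q^{c_3\sigma}$. Lemma \ref{lem:select} gives an index $j_i$, which we take to be the least possible, such that
\[
 h_i=(h_{i-1})_{W_{i-1}}(y_{i,j_i},\cdot)\quad\text{satisfies}\quad\Phi(h_i)\le q^{(c_3+3r_{i-1})\sigma}.
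\]
The function $h_i$ is an average of translates of restrictions of $h_0$, so it is spread. Moreover, $2(c_3+3r_{i-1})/r_i\le c_3+12$. Lemma \ref{lem:flatten} therefore gives $\Phi((h_i)_{W_i})\le q^{c_3\sigma}$.

Each application uses rows that are independent of the function to which it is applied. The whole construction succeeds except with probability $(2\ell+1)q^{-3n}$.

\smallskip\noindent\emph{The last two inputs.}
Let $h=(h_\ell)_{W_\ell+W_*}$ and $W=W_0+\cdots+W_\ell+W_*$. Then $\Phi(h)\le q^{c_3\sigma}$, and
\begin{equation}\label{eq:finalh}
 h(z)=\E_{y\in E_{\mathbf j}}\,\mathbf 1_\cG(y)\,\E_{u\in W^2}\,Y_{A_y,B_2,f}(z+u).
\end{equation}
If \eqref{eq:mass} holds, Lemma \ref{lem:heymann} gives $\E\,h\ge1/64$.

A Fourier coefficient $\widehat h(\tau_1,\tau_2)$ is zero unless both $\tau_i$ vanish on $W_*$. If they do and $(\tau_1,\tau_2)\ne0$, then for each $y\in\cG$ one of them lies outside $\cL(A_y,B_2)$. Proposition \ref{prop:fourier} and our choice of $D$ give $|\widehat h(\tau_1,\tau_2)|\le q^{-4\sigma}$.

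We can now apply Lemma \ref{lem:hit} to the final group of rows, taken two at a time. Except with probability $2q^{-3n}$, there is $z\in U^2$ with $h(z)>0$. By \eqref{eq:finalh}, there is then a matrix $F=\binom y{z+u}\in U^m$ with $\det(sI-A-BF)=f$. Every element of $U^m$ has the form $KC$.

Only the failures in the last two parts of the proof depend on $f$. Summing them over the $q^n$ choices of $f$, we find that the system is controllable but not assignable with probability at most
\[
 q^{-n}+8(\ell+2)q^{-\sigma}+256\sigma^\ell q^{-\sigma}+(2\ell+3)q^{-2n}.
\]
Since $\ell\le\log_2\sigma$, this is at most $q^{-3\sigma/4}$ for large $n$, uniformly in $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
There are $q^{mp}$ feedback matrices and $q^n$ polynomials, which gives the first assertion. For the second, transpose if necessary so that $m\le p$. Then $p\ge\sqrt n$.

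Suppose that the system is assignable. Since $mp=n$, each monic polynomial of degree $n$ occurs exactly once. Looking at constant terms, we see that $A+BKC$ is invertible for a proportion exactly $1-q^{-1}$ of the matrices $K$. Choose $K_0$ such that $A_0=A+BK_0C$ is invertible, and let $d$ be the rank of $G=CA_0^{-1}B$. We have
\[
 \det(A_0+BKC)=\det(A_0)\det(I_m+KG).
\]
For uniform $K$, the matrix $I_m+KG$ is the identity on $\ker G$ and induces a uniformly random endomorphism of the $d$-dimensional quotient. It is invertible with probability $\prod_{i=1}^d(1-q^{-i})$. Hence $d=1$, and
\[
 \rank\begin{pmatrix}A&B\\C&0\end{pmatrix}
 =\rank\begin{pmatrix}A_0&B\\C&0\end{pmatrix}=n+1.
\]
Let $B_2$ consist of two columns of $B$. There is then a non-zero $(x,u)\in\F_q^n\times\F_q^2$ with $Ax+B_2u=0$ and $Cx=0$. For a random system, the expected number of such vectors with $x=0$ is at most $q^{2-n}$, and the expected number with $x\ne0$ is at most $q^{2-p}$. Their sum is at most $2q^{2-\sqrt n}$.
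\end{proof}

\end{document}
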